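\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\TV}{d_{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title[Total variation convergence of $\Lambda$-Wright--Fisher processes]{Distance to stationarity in total variation for $\Lambda$-Wright--Fisher processes with arbitrary noise and selection}
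\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how fast $\Lambda$-Wright--Fisher processes with frequency-dependent selection, mutation and a random environment approach equilibrium. The exponential bounds of Cordero and V\'echambre require mutation to dominate selection and, in total variation, an ancestral process that comes down from infinity. We remove both requirements. When the two individual mutation rates are positive, the process converges exponentially fast in total variation, uniformly in the starting point, if and only if it is not deterministic. The jump measures may be singular and the paths may have infinite variation. A counterexample shows that convergence can fail in the absence of drift. In the coexistence regime without mutation, we prove convergence in total variation and determine its exact polynomial exponent. The proofs rest on a high-frequency estimate for the resolvent.
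\end{abstract}

\maketitle

\noindent\textbf{Keywords:} distance to stationarity; total variation; $\Lambda$-Wright--Fisher process; frequency-dependent selection; coupling; Doeblin condition

\section{Introduction}

Much of what is known about the long-term behaviour of type frequencies in population genetics comes from duality. One follows the potential ancestors of a sample backwards in time, and the sample no longer depends on the initial state once every ancestral line has ended in a mutation. This method has two limits. The lines must die out, which restricts the strength of selection. For bounds in total variation they must do so even for an infinite sample, which restricts the reproduction mechanism. We show that, for $\Lambda$-Wright--Fisher processes with individual mutations, the convergence itself is subject to neither restriction.

We consider the $[0,1]$-valued solution $X$ of
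\begin{equation}\label{sde}
\begin{aligned}
\dd X_t={}&b(X_t)\,\dd t+\sqrt{\Lambda(\{0\})X_t(1-X_t)}\,\dd W_t+\int r\big(\ind{v\le X_{t-}}-X_{t-}\big)\tilde N(\dd t,\dd r,\dd v)\\
&+\int rX_{t-}(1-X_{t-})N_\mu(\dd t,\dd r)+\int|r|\big(\ind{r>0}-X_{t-}\big)N_\nu(\dd t,\dd r),
\end{aligned}
\end{equation}
with drift
\[
b(x)\coloneqq\sigma(x)x(1-x)+\theta_a(1-x)-\theta_Ax,\qquad \sigma\in\Cc^1([0,1]),\quad\theta_a,\theta_A\ge0.
\]
The finite measure $\Lambda$ on $[0,1]$ governs neutral reproduction. The finite measures $\mu$ and $\nu$ on $(-1,1)\setminus\{0\}$ govern coordinated selection and coordinated mutation. The driving noises are independent: $W$ is a Brownian motion, $\tilde N$ is a compensated Poisson measure with intensity $\dd t\,r^{-2}\Lambda(\dd r)\,\dd v$ for $(r,v)\in(0,1]\times[0,1]$, and $N_\mu,N_\nu$ are Poisson measures with intensities $\dd t\,|r|^{-1}\mu(\dd r)$ and $\dd t\,|r|^{-1}\nu(\dd r)$. Strong existence and pathwise uniqueness hold; see \cite[Sec.~2.6]{CV} and \cite[App.~A]{CHV25}.

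Mutation is called bidirectional if
\begin{equation}\label{bimut}
\theta_a+\nu((0,1))>0\quad\text{and}\quad\theta_A+\nu((-1,0))>0.
\end{equation}
The duality results for this case take $\sigma$ to be a polynomial, written as
\begin{equation}\label{poly}
\sigma(x)x(1-x)=\sum_{l\ge2}\beta_l\sum_{j=0}^l\binom lj x^j(1-x)^{l-j}\Big(p^{(l)}_j-\frac jl\Big),\qquad\beta_l\ge0,\quad p_j^{(l)}\in[0,1].
\end{equation}
Weak convergence was proved by Cordero, Hummel and V\'echambre \cite{CHV26} when selection is weaker than mutation and coalescence together. Hummel \cite{Hum} treats several types under an analogous condition. Rates are due to Cordero and V\'echambre \cite[Thm.~2.15]{CV}. Assuming that
\begin{equation}\label{cstar}
C_*\coloneqq\theta_a+\theta_A+\nu((-1,1))-\mu((-1,1))-\sum_{l\ge2}\beta_l(l-1)>0,
\end{equation}
they bound the Wasserstein distance to stationarity by $3e^{-C_*t/3}$. They obtain the order $e^{-C_*t}$ in total variation if, moreover, the number $L_t$ of lines of the Bernstein dual satisfies $\sup_n\E_n[L_1]<\infty$. Their criterion for this is that $\Lambda([0,x))\ge x^\delta$ for some $\delta<1$ and all small $x$. It excludes the uniform measure and every measure with $\int r^{-1}\Lambda(\dd r)<\infty$. For the coexistence regime without mutation they give Wasserstein bounds \cite[Thms.~2.19 and~2.20]{CV}.

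Our main result, Theorem \ref{thm:tv}, gives uniform exponential convergence in total variation without \eqref{poly}, \eqref{cstar} or any condition on the shape of $\Lambda$. It suffices that \eqref{bimut} holds, that there is some noise, and that the drift does not vanish on the whole support of the stationary distribution. The last condition is automatic under individual mutation, and it cannot be dropped. The same method gives total variation bounds with the optimal polynomial exponent in the coexistence regime.

The closest result of this kind is due to Kulik \cite{Kul}. He showed that a one-dimensional equation with additive L\'evy noise and a confining drift is exponentially ergodic as soon as the L\'evy measure is non-zero and has a finite moment of some positive order at infinity. His idea of exploiting a jump that does not commute with the drift is also our starting point. For non-additive noise, his method needs paths of finite variation and a jump coefficient that is differentiable in the state. The neutral term in \eqref{sde} is discontinuous in the state and may have infinite variation. Related results for branching processes with immigration \cite{LLWZ,CM} assume Grey's condition or impose conditions on the L\'evy measure.

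We do not differentiate the flow. Instead, we compare two trajectories, one of which runs on a slightly faster clock or has slightly modified jump rates. This combines shift-coupling \cite{AT} with coupling by change of measure \cite{ATW}. It shows that the resolvent is H\"older continuous wherever $b\ne0$. To pass from the resolvent to a fixed time, we prove that two resolvents separated by a jump decay polynomially in the frequency, in the spirit of Dolgopyat's estimates \cite{Dol}.

Section \ref{sec:results} states the results, and Section \ref{sec:tools} collects basic tools. Section \ref{sec:doeblin} proves the local Doeblin condition on which the paper rests. Sections \ref{sec:mut} and \ref{sec:nomut} apply it to processes with and without mutation. Appendix \ref{app:cont} proves continuity in the parameters, and Appendix \ref{app:harris} recalls facts about small sets.

\section{Preliminaries and main results}\label{sec:results}

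\subsection{Notation}
We write $\rho_{x,t}$ for the law of $X_t$ started at $x$, $(P_t)$ for the semigroup, and $\|\cdot\|$ for the supremum norm and the associated operator norm. For probability measures $\alpha,\beta$ on $[0,1]$, the total variation distance $\TV(\alpha,\beta)$ is the supremum of $|\alpha(B)-\beta(B)|$ over Borel sets. It is half the Radon distance of \cite{CV}. The Kolmogorov distance $d_K$ is the same supremum over the intervals $[0,y]$. The Wasserstein distances satisfy $W_p^p\le W_1\le d_K\le\TV$.

We label the jumps of $X$ by \emph{marks} $e=(\text{type},r)$ with $r\neq0$, and put $|e|\coloneqq|r|$. The process jumps from $x$ to $J_e(x)$ at rate $p_e(x)\,n(\dd e)$, where
\[
\begin{array}{l|ccc}
\text{type}&J_e(x)&p_e(x)&n(\dd e)\\\hline
\text{neutral, up}&x+r(1-x)&x&r^{-2}\Lambda(\dd r)\\
\text{neutral, down}&(1-r)x&1-x&r^{-2}\Lambda(\dd r)\\
\text{selection}&x+rx(1-x)&1&|r|^{-1}\mu(\dd r)\\
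\text{mutation}&(1-|r|)x+r\ind{r>0}&1&|r|^{-1}\nu(\dd r)
\end{array}
\]
A mark is \emph{admissible at $x$} if it lies in the support of $n$ and $p_e(x)>0$. Each $J_e$ is nondecreasing, with $|J_e(x)-x|\le|e|$ and $|J_e'-1|\le|e|$. We denote by $\Lc$ the generator of $X$ on $\Cc^2([0,1])$, and by
\begin{multline*}
\Ac f(x)\coloneqq\tfrac12\Lambda(\{0\})x(1-x)f''(x)\\+\int_{(0,1]}\big[xf(x+r(1-x))+(1-x)f((1-r)x)-f(x)\big]\frac{\Lambda(\dd r)}{r^2}
\end{multline*}
its neutral part. Finally, we set
\[
\phi(z)\coloneqq\int_{[0,1]}\frac{\Lambda(\dd r)}{r\vee z},\quad z\in(0,1],\qquad\Oc\coloneqq\{x\in(0,1):b(x)\ne0\}.
\]

\subsection{$\Lambda$-Wright--Fisher processes with mutation}
The first result shows that no balance between mutation and selection is needed for ergodicity.

\begin{theo}[Kolmogorov distance]\label{thm:kol}
Assume \eqref{bimut} and $(\Lambda,\mu,\nu)\ne(0,0,0)$. Then $X$ has a unique stationary distribution $\rho_\infty$, and there are $c,C>0$ such that $\sup_{x\in[0,1]}d_K(\rho_{x,t},\rho_\infty)\le Ce^{-ct}$ for all $t\ge0$.
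\end{theo}

This follows quickly from monotonicity. Our main result replaces $d_K$ by $\TV$.

\begin{theo}[Total variation]\label{thm:tv}
Assume \eqref{bimut}, $(\Lambda,\mu,\nu)\ne(0,0,0)$, and one of the following conditions:
\begin{enumerate}
\item[(i)] $\theta_a+\theta_A>0$;
\item[(ii)] $b$ does not vanish identically on the support of $\rho_\infty$;
\item[(iii)] $\Lambda(\{1\})>0$, or $\int_0^1(z\phi(z))^{-1}\dd z<\infty$.
\end{enumerate}
Then there are $c,C>0$ such that
\begin{equation}\label{main}
\sup_{x\in[0,1]}\TV(\rho_{x,t},\rho_\infty)\le Ce^{-ct},\qquad t\ge0.
\end{equation}
In particular, this conclusion holds if $\sigma$ is a non-zero polynomial.
\end{theo}

The integral condition in (iii) is Grey's condition. When $\Lambda(\{1\})=0$, it says that the $\Lambda$-coalescent comes down from infinity \cite{Sch,BLG}. It holds if $\Lambda(\{0\})>0$, and under the criterion of \cite{CV} recalled above. The substance of the theorem lies in (i) and (ii), where the measures are arbitrary.

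\begin{cor}\label{cor:iff}
Let $\theta_a,\theta_A>0$. Then \eqref{main} holds for some $\rho_\infty$ and $c,C>0$ if and only if $(\Lambda,\mu,\nu)\ne(0,0,0)$.
\end{cor}

The additional condition in Theorem \ref{thm:tv} cannot be removed, even for paths of infinite variation.

\begin{prop}\label{prop:counter}
Let $b\equiv0$, $\mu=0$ and $\nu=\delta_{1/2}+\delta_{-1/2}$. There are $\Lambda$ with $\int r^{-1}\Lambda(\dd r)=\infty$ and $y\in(0,1)$ such that $\TV(\rho_{0,t},\rho_{y,t})=1$ for all $t\ge0$.
\end{prop}

We have no criterion for the processes that satisfy none of (i)--(iii). Also, the constants in \eqref{main} are not explicit, whereas the total variation bound of \cite{CV} has an explicit rate where it applies. In the Wasserstein distance, the usual dissipativity argument (cf.\ \cite{FJKR}) triples the explicit rate of \cite{CV}. Set
\[
\bar b(x)\coloneqq b(x)+\big(\mu((0,1))-\mu((-1,0))\big)x(1-x)+\nu((0,1))(1-x)-\nu((-1,0))x.
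\]

\begin{prop}\label{prop:w1}
If $\lambda\coloneqq-\max\bar b'>0$, then $X$ has a unique stationary distribution, and $\sup_xW_1(\rho_{x,t},\rho_\infty)\le e^{-\lambda t}$. If $\bar b$ is affine, the supremum is at least $e^{-\lambda t}/2$. Under \eqref{poly} we have $\lambda\ge C_*$.
\end{prop}

\subsection{$\Lambda$-Wright--Fisher processes without mutation}
The \emph{coexistence regime} is defined by
\begin{equation}\label{coex}
\theta_a=\theta_A=0,\quad\nu=0,\quad\Lambda(\{1\})=0,\quad0<\int_{[0,1]}\frac{\Lambda(\dd r)}r<\infty,\quad C_0>0,\quad C_1>0,
\end{equation}
where
\begin{align*}
C_0&\coloneqq\sigma(0)+\int\log(1+r)\frac{\mu(\dd r)}{|r|}+\int\log(1-r)\frac{\Lambda(\dd r)}{r^2},\\
C_1&\coloneqq-\sigma(1)+\int\log(1-r)\frac{\mu(\dd r)}{|r|}+\int\log(1-r)\frac{\Lambda(\dd r)}{r^2}.
\end{align*}
By \cite[Thm.~2.1(3)]{CHV25}, whose $\mu$ is our $|r|^{-1}\mu(\dd r)$, there is then a stationary distribution $\rho_\infty$ with $\rho_\infty((0,1))=1$, and $\rho_{x,t}\to\rho_\infty$ weakly for every $x\in(0,1)$. Put
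\[
m_\gamma\coloneqq\int|\log(1-r)|^{1+\gamma}\Lambda(\dd r).
\]
Note that $m_0<\infty$, because $C_0>0$.

\begin{theo}\label{thm:coex}
Assume \eqref{coex}. Let $I\subset(0,1)$ be compact and $\gamma>0$.
\begin{enumerate}
\item For every $x\in(0,1)$, $\TV(\rho_{x,t},\rho_\infty)\to0$ as $t\to\infty$.
\item If $m_\gamma<\infty$, then $\sup_{x\in I}\TV(\rho_{x,t},\rho_\infty)=O(t^{-\gamma})$.
\item Conversely, if $\TV(\rho_{x,t},\rho_\infty)=O(t^{-\gamma})$ for one $x\in(0,1)$, then $m_\beta<\infty$ for all $\beta\in[0,\gamma)$.
\item If $\int(1-|r|)^{-\gamma}(\Lambda+\mu)(\dd r)<\infty$, then $\sup_{x\in I}\TV(\rho_{x,t},\rho_\infty)=O(e^{-ct})$ for some $c>0$.
\end{enumerate}
\end{theo}

For comparison, \cite[Thm.~2.20]{CV} bounds $W_p^p$ by $t^{-\beta}$ for $\beta<\gamma(1+\gamma)/(2\gamma+1)$, assuming $m_\gamma<\infty$ and the same moment condition on $\mu$. Part (2) raises the exponent to $\gamma$, strengthens the metric and drops the condition on $\mu$. By (3), the exponent is optimal in total variation.

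\subsection{A local Doeblin condition}
Theorems \ref{thm:tv} and \ref{thm:coex} both follow from one local statement.

\begin{defi}[Small set]
A set $B\subset[0,1]$ is \emph{small} if there are $t_*,c>0$ such that $\TV(\rho_{x,t_*},\rho_{y,t_*})\le1-c$ for all $x,y\in B$.
\end{defi}

\begin{defi}[Transversal pair]
Let $e_0$ be admissible at $x_0$, and put $x_1\coloneqq J_{e_0}(x_0)$. The pair $(x_0,e_0)$ is \emph{transversal} if $x_1\in\Oc$ and $b(x_1)\ne J_{e_0}'(x_0)\,b(x_0)$.
\end{defi}

\begin{theo}\label{thm:doeblin}
Let $\Lambda(\{0\})=0$, and assume that $\rho_{x,t}$ converges weakly to the same law $\rho_\infty$ for every $x\in(0,1)$. If $(x_0,e_0)$ is transversal and $x_0$ lies in the support of $\rho_\infty$, then some neighbourhood of $x_1$ is small.
\end{theo}

\section{Truncation, monotone coupling and support}\label{sec:tools}

\subsection{Truncation}
The following lemma is proved in Appendix \ref{app:cont}.

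\begin{lemme}\label{lem:cont}
The semigroup $(P_t)$ is Feller. Fix $b$, let $\Lambda_k\to\Lambda$ weakly, and let $\mu_k\to\mu$ and $\nu_k\to\nu$ in total variation. Then the corresponding semigroups satisfy $\|P^k_tf-P_tf\|\to0$ for all $t\ge0$ and $f\in\Cc([0,1])$.
\end{lemme}

The \emph{$k$-th truncation} of $X$ has $\Lambda_k\coloneqq\Lambda(\{0\})\delta_{1/k}+\Lambda|_{(1/k,1]}$, while $\mu_k$ and $\nu_k$ are the restrictions of $\mu$ and $\nu$ to $\{|r|>1/k\}$. It follows the flow of $b$ and jumps at bounded rate. The distance $\TV$ is lower semicontinuous under weak convergence. Hence a set that is small for all large $k$, with the same constants, is small for $X$.

When we work with a truncation, we omit $k$ from $\Lambda,n,\phi,\Lc$ and $P_t$. \emph{The constants $c,C$, and the meaning of ``small enough'', may depend on the original parameters and on the intervals involved, but never on $k$.} We shall use
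\begin{equation}\label{phi}
\Lambda([0,z])\le z\phi(z),\quad\int_{(z,1]}\frac{\Lambda(\dd r)}r\le\phi(z),\quad\int_{|e|>z}p_e(x)\,n(\dd e)\le\frac{\phi(z)+C}z,
\end{equation}
as well as $\phi(z/2)\le2\phi(z)$. Dynkin's formula gives, for every stopping time $\tau$,
\begin{equation}\label{move}
\E_x[(X_\tau-x)^2]\le C\,\E_x[\tau].
\end{equation}

\subsection{The monotone coupling}
Let $X$ and $Y$ be two solutions of a truncated equation \eqref{sde} driven by the same noise, and set $D\coloneqq|X-Y|$. The order of $X$ and $Y$ is preserved. At a neutral event of size $r$, the two copies jump in opposite directions with probability $D$. The distance then becomes $D+r(1-D)$; otherwise it becomes $(1-r)D$.

By the \emph{infinitesimal mean} of a process we mean the density of its compensator. Put $q\coloneqq1+\|b'\|+\mu((-1,1))$, with the original $\mu$. Let $g$ be continuous, concave and nondecreasing on $[0,1]$, and $\Cc^2$ on $(0,1]$. For $D>0$, the infinitesimal mean of $g(D)$ is at most
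\begin{equation}\label{gD}
\Ac g(D)+(q-1)Dg'(D).
\end{equation}
In particular, $\E[D_t]\le e^{(q-1)t}D_0$. Moreover,
\begin{equation}\label{concave}
\Ac g(D)\le-\tfrac18D^2\phi(D)\inf_{[D,2D]}|g''|,\qquad0<D\le\tfrac12.
\end{equation}
Indeed, the neutral jumps are centred, so we may subtract the tangent at $D$ from $g$. The downward jump then contributes a nonpositive amount. The upward jump has size $j=r(1-D)\ge r/2$ and probability $D$. By Taylor's formula it contributes at most $-\frac12Dj(j\wedge D)\inf_{[D,2D]}|g''|$. Since $j(j\wedge D)/r^2\ge D/(4(r\vee D))$, integration gives \eqref{concave}.

The flow of $b$ acts as a strongly continuous semigroup on $\Cc^1([0,1])$, and the jump part of a truncation is a bounded operator on that space. Thus, for $f\in\Cc^1$, the function $(t,x)\mapsto P_tf(x)$ is $\Cc^1$, and
\begin{equation}\label{grad}
\|(P_tf)'\|\le e^{(q-1)t}\|f'\|.
\end{equation}
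By Lemma \ref{lem:cont}, the original process inherits stochastic monotonicity from its truncations.

\subsection{The support of a stationary distribution}
Here $X$ is the original process.

\begin{lemme}\label{lem:supp}
Let $\pi$ be a stationary distribution with support $\Sigma$.
\begin{enumerate}
\item If $x\in\Sigma$ and $e$ is admissible at $x$, then $J_e(x)\in\Sigma$.
\item Under \eqref{bimut}, $\Sigma$ meets $(0,1)$.
\end{enumerate}
\end{lemme}

\begin{proof}
We have $\int\Lc f\,\dd\pi=0$ for $f\in\Cc^2$, and $\Lc f$ is continuous. If (1) fails, take $f\ge0$ supported away from $\Sigma$ with $f(J_e(x))>0$. Then $\Lc f\ge0$ on $\Sigma$ and $\Lc f(x)>0$, a contradiction. For (2), the function $f(x)=x(1-x)$ satisfies $\Lc f(0)>0$ and $\Lc f(1)>0$.
\end{proof}

\section{Proof of the local Doeblin condition}\label{sec:doeblin}

In this section $\Lambda(\{0\})=0$, and we work with a truncation. For $\omega\in\mathbb R$, set
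\[
R_\omega\coloneqq\int_0^\infty e^{-(q+\ii\omega)t}P_t\,\dd t,
\]
acting on complex-valued continuous functions. We call $u\in\Cc^1([0,1])$ an \emph{$\omega$-solution} if $\|u\|\le1$ and $\|\Lc u-\ii\omega u\|\le2$. By \eqref{grad}, $R_\omega f$ is an $\omega$-solution whenever $f\in\Cc^1$ and $\|f\|\le1$. Every $\omega$-solution satisfies
\begin{equation}\label{short}
\|e^{-\ii\omega t}P_tu-u\|\le2t.
\end{equation}
All constants below are independent of $\omega$ and $u$.

\subsection{Controlled copies}
A \emph{controlled copy} is an adapted process $Y$ that moves with velocity $(1+\delta_t)b(Y_t)$ and jumps from $y$ to $J_e(y)$ with intensity
\[
(1+\delta_t)(1+\xi_t(e))\,p_e(y)\,n(\dd e).
\]
Here $\delta_t\in[0,1]$ and $\xi_t(e)\in[-\frac12,\frac12]$ are predictable. Its \emph{clock}, and its \emph{cost} up to a stopping time $\tau$, are
\[
\Theta_t\coloneqq\int_0^t(1+\delta_s)\,\dd s,\qquad\Ec_\tau\coloneqq\E\int_0^\tau\!\!\int\xi_t(e)^2p_e(Y_t)\,n(\dd e)\,\dd\Theta_t.
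\]
The next lemma plays the role of Girsanov's theorem. It applies in particular to $U(s,x)=e^{-\ii\omega s}u(x)$ when $u$ is an $\omega$-solution.

\begin{lemme}\label{lem:control}
Let $Y$ be a controlled copy started at $y$, and let $\tau$ be an integrable stopping time. Let $U(s,x)$ be a $\Cc^1$ function, defined for $s$ in an interval containing $[0,\Theta_\tau]$, with $|U|\le1$ and $|\partial_sU+\Lc U|\le2$. Then
\[
\big|\E[U(\Theta_\tau,Y_\tau)]-U(0,y)\big|\le7\big(\E[\tau]+\sqrt{\Ec_\tau}\big).
\]
\end{lemme}

\begin{proof}
We may assume that $\E[\tau]\le1$ and $\Ec_\tau\le1$. Write $\Delta_e\coloneqq U(\Theta_t,J_e(Y_t))-U(\Theta_t,Y_t)$ and
\[
\Gamma\coloneqq\E\int_0^\tau\!\!\int|\Delta_e|^2p_e(Y_t)\,n(\dd e)\,\dd\Theta_t<\infty.
\]
With respect to $\dd\Theta_t$, the compensators of $U(\Theta_t,Y_t)$ and of its squared modulus have densities
\[
F\coloneqq\partial_sU+\Lc U+\int\xi\Delta_ep_e\,\dd n\qquad\text{and}\qquad2\operatorname{Re}(\bar UF)+\int(1+\xi)|\Delta_e|^2p_e\,\dd n.
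\]
By the Cauchy--Schwarz inequality, $\E\int_0^\tau|F|\,\dd\Theta\le4\E[\tau]+\sqrt{\Ec_\tau\Gamma}$. The second density therefore gives $\Gamma/2\le9+2\sqrt\Gamma$, so that $\sqrt\Gamma\le7$. The first density now gives the claim.
\end{proof}

We shall twice use the following modification of the monotone coupling $(X,Y)$. To \emph{accelerate $Y$ by $\delta$ below level $z$}, we give $Y$ the extra velocity $\delta b(Y)$, together with extra jumps of intensity $\delta\ind{|e|\le z}p_e(Y)n(\dd e)$ that do not affect $X$. Then $Y$ is a controlled copy with $\xi(e)=-\frac\delta{1+\delta}\ind{|e|>z}$. By \eqref{phi}, its cost per unit of time is at most
\begin{equation}\label{cost}
\delta^2(\phi(z)+C)/z.
\end{equation}
The extra motion has infinitesimal mean $\delta b_z(Y)$, where
\[
b_z(y)\coloneqq b(y)+\int_{|e|\le z}(J_e(y)-y)\,p_e(y)\,n(\dd e).
\]
The neutral marks cancel in this integral. Hence $b_z-b$ and its derivative are bounded by $(\mu+\nu)([-z,z])$, which tends to $0$ with $z$, uniformly in $k$.

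\subsection{H\"older continuity of the resolvent}

\begin{lemme}\label{lem:holder}
Let $I\subset\Oc$ be a compact interval. Every $\omega$-solution satisfies
\[
|u(x)-u(y)|\le C\big(|x-y|^{1/6}+|\omega|\,|x-y|\big),\qquad x,y\in I.
\]
\end{lemme}

\begin{proof}
Choose an open interval $I'\supset I$ with closure in $\Oc$. Choose $\beta>0$ and $D_*\in(0,\frac12)$ such that $|b|\ge2\beta$ within distance $D_*$ of $I'$, $(\mu+\nu)([-D_*,D_*])\le\beta$, and $qD_*^{1/3}\le\beta/2$. We may assume that $0<\eta<|x-y|<D_*$, where $\eta$ will tend to $0$. We name the points so that $x-y$ has the sign of $b$ on $I$.

Run the monotone coupling from $(x,y)$, and accelerate $Y$ by $\delta=D^{2/3}$ below level $z=D/2$. Stop at the first time $\tau$ at which $D\notin(\eta,D_*)$ or $X\notin I'$. The extra jumps preserve the order, and the extra motion lowers $D$ at mean rate $\delta|b_z(Y)|\ge\beta\delta$. By concavity, we may therefore add $-\beta\delta g'(D)$ to the bound \eqref{gD}.

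For $g(D)=D^{1/3}$, \eqref{concave} shows that the infinitesimal mean of $g(D)$ is at most
\[
-c\,\phi(D)D^{1/3}+\tfrac q3D^{1/3}-\tfrac\beta3\le-c\big(1+\phi(D)D^{1/3}\big).
\]
The cost rate \eqref{cost} is at most $C(1+\phi(D)D^{1/3})$. Consequently,
\[
\E[\tau]+\Ec_\tau+\E[D_\tau^{1/3}]\le C|x-y|^{1/3}.
\]
For $g(D)=D$, the infinitesimal mean is at most $qD-\beta\delta\le-\beta\delta/2$. Hence $\E[\Theta_\tau-\tau]\le2|x-y|/\beta$.

We apply Lemma \ref{lem:control} to $Y$, and to $X$ with zero control, and obtain
\[
|u(x)-u(y)|\le C|x-y|^{1/6}+|\omega|\,\E[\Theta_\tau-\tau]+\E|u(X_\tau)-u(Y_\tau)|.
\]
The last term is at most $\eta\|u'\|+2\P(D_\tau\ge D_*)+2\P(X_\tau\notin I')$. Both probabilities are $O(|x-y|^{1/3})$, the second by \eqref{move}. It remains to let $\eta\to0$.
\end{proof}

\subsection{High frequencies: strong neutral noise}
From now on $\eps\coloneqq1/|\omega|$ is small enough. We distinguish two cases, according to the size of $\phi(\eps^{3/2})$. For an irregular $\Lambda$, the two cases may alternate infinitely often as $\omega$ grows.

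\begin{lemme}\label{lem:strong}
Let $I\subset\Oc$ be a compact interval, and assume that $\phi(\eps^{3/2})\ge\eps^{-1/8}$. Then every $\omega$-solution satisfies $|u|\le C\eps^{1/16}$ on $I$.
\end{lemme}

\begin{proof}
By continuity there is $z\ge\eps^{3/2}$ with $\phi(z)=\eps^{-1/8}$. Note that $z\le\Lambda([0,1])\eps^{1/8}$. We first show that, on every compact interval $I\subset\Oc$,
\begin{equation}\label{tilt}
|u(x)-u(y)|\le C\big((|x-y|/\sqrt z)^{1/2}+\eps^{1/16}\big).
\end{equation}
We may assume that $0<y-x<\sqrt z$. Take $I'$ as in the previous proof, and put $w(r)\coloneqq r/(r\vee z)$.

We modify the monotone coupling from $(x,y)$ as follows. Whenever a neutral event of size $r$ would send $X$ down and $Y$ up, we send $Y$ down instead with probability $w(r)$. We stop at the first time $\tau$ at which $D\ge\sqrt z$ or $X\notin I'$, and at the latest at time $T\coloneqq\eps^{1/16}$. The law of $X$ is unchanged and the order is preserved. Until $\tau$, the process $Y$ stays in a fixed compact subinterval of $\Oc$. It is a controlled copy with $\delta=0$, and with $\xi=-Dw/Y$ on upward and $\xi=Dw/(1-Y)$ on downward neutral marks. Its cost rate is at most
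\[
CD^2\int\frac{\Lambda(\dd r)}{(r\vee z)^2}\le CD^2\,\frac{\phi(z)}z.
\]
The modification lowers the infinitesimal mean of $D$ by $D\int w(r)r^{-1}\Lambda(\dd r)=D\phi(z)$. This mean is therefore at most $-\phi(z)D/2$, and so
\[
\E\int_0^\tau D_t\,\dd t\le\frac{2D_0}{\phi(z)},\qquad\P(D_\tau\ge\sqrt z)\le\frac{D_0}{\sqrt z},\qquad\E\big[e^{\phi(z)\tau/2}D_\tau\big]\le D_0.
\]
As $D\le\sqrt z$ before $\tau$, the first bound gives $\Ec_\tau\le CD_0/\sqrt z$. By \eqref{move}, $\P(X_\tau\notin I')\le CT$. On the event $\{D_\tau<\sqrt z,\ X_\tau\in I'\}$ we have $\tau=T$, so the expectation of $D_\tau$ on this event is at most $\exp(-\eps^{-1/16}/2)$. By Lemma \ref{lem:holder}, the event contributes $O(\eps)$ to $\E|u(X_\tau)-u(Y_\tau)|$. Lemma \ref{lem:control} now yields \eqref{tilt}.

Let $h\coloneqq\pi\eps$ and $x\in I$. We bound the neutral jumps with $r\le z$ in $L^2$, and the rest of the motion in $L^1$. By \eqref{phi} and $z\ge\eps^{3/2}$,
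\[
\E_x|X_h-x|\le Ch+h\phi(z)+\sqrt{hz\phi(z)}\le C\eps^{1/8}\sqrt z.
\]
Together with \eqref{move} and \eqref{tilt} on a slightly larger interval, this gives $|P_hu(x)-u(x)|\le C\eps^{1/16}$. On the other hand, $e^{-\ii\omega h}=-1$, so \eqref{short} gives $|P_hu(x)+u(x)|\le2h$. The result follows.
\end{proof}

\subsection{High frequencies: weak neutral noise}
In the opposite case, a shift in time acts as a shift in space along the drift. Put $z\coloneqq\eps^{3/2}$ and
\[
S_hg(x)\coloneqq g(x+hb_z(x)).
\]
For small $h\ge0$ the argument lies in $[0,1]$, because $b_z$ is Lipschitz and $b_z(0)\ge0\ge b_z(1)$.

\begin{lemme}\label{lem:weak}
Let $I\subset\Oc$ be a compact interval, let $H>0$, and assume that $\phi(\eps^{3/2})<\eps^{-1/8}$. The following hold with constants depending on $H$.
\begin{enumerate}
\item If $u$ is an $\omega$-solution, $x,y\in I$ and $|x-y|\le H\eps$, then
\[
\big|u(y)-e^{\ii\omega(y-x)/b_z(x)}u(x)\big|\le C\eps^{1/16}.
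\]
\item Let $0\le h\le H\eps$. Let $g\in\Cc^1$ satisfy $\|g\|\le1$ and
\begin{equation}\label{class}
|g(x)-g(y)|\le H\big(|x-y|^{1/6}+|x-y|/\eps\big),\qquad x,y\in[0,1].
\end{equation}
Then $\|R_\omega(g-e^{-\ii\omega h}S_hg)\|\le C\eps^{1/16}$.
\end{enumerate}
\end{lemme}

\begin{proof}
Let $0\le h\le C\eps$ and $T\coloneqq\eps^{1/4}$. Start the monotone coupling with $|Y_0-X_0|\le C\eps$, and accelerate $Y$ by the constant $\delta=h/T$ below level $z$. Then $\Theta_T=T+h$, and \eqref{cost} gives
\begin{equation}\label{weakcost}
\Ec_T\le Ch^2T^{-1}\eps^{-1/8}z^{-1}\le C\eps^{1/8}.
\end{equation}
Set $Z\coloneqq Y-X$ and $M\coloneqq\sup_{t\le T}\E|Z_t|$. For $t\le T$, the process
\[
Z_t-Z_0-\delta\int_0^tb_z(Y_s)\,\dd s
\]
is the sum of three terms, which we bound with \eqref{phi}.
\begin{itemize}
\item The difference of the drifts, the common selection and mutation jumps, and the common neutral jumps with $r>z$ have expected total variation at most $(C+2\phi(z))TM\le C\eps^{1/8}M$.
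\item The common neutral jumps with $r\le z$ form a martingale with variance at most $Tz\phi(z)M\le\eps^{13/8}M$.
\item The compensated extra jumps form a martingale with variance at most $hz(\phi(z)+C)\le C\eps^{19/8}$.
\end{itemize}
Thus $M\le C\eps+C\eps^{1/8}M+\sqrt{\eps^{13/8}M}$, which implies $M\le C\eps$. The three terms are then $O(\eps^{9/8})$ in $L^1$. By \eqref{move}, $\E|Y_s-X_t|\le C\eps^{1/8}$ for $s,t\le T$. Since $b_z$ is Lipschitz, we conclude that
\begin{equation}\label{gap}
\E\big|Z_T-Z_0-hb_z(X_t)\big|\le C\eps^{9/8},\qquad t\in\{0,T\}.
\end{equation}

(1) Suppose first that $h\coloneqq(y-x)/b_z(x)\ge0$, and take $Y_0=x$, $X_0=y$. Then \eqref{gap} with $t=0$ gives $\E|Z_T|\le C\eps^{9/8}$. By \eqref{move} and Lemma \ref{lem:holder} on a slightly larger interval, $\E|u(Y_T)-u(X_T)|\le C\eps^{1/8}$. By Lemma \ref{lem:control} and \eqref{weakcost},
\[
u(x)=e^{-\ii\omega(T+h)}\E[u(Y_T)]+O(\eps^{1/16}),\qquad u(y)=e^{-\ii\omega T}\E[u(X_T)]+O(\eps^{1/16}).
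\]
This proves (1) for $h\ge0$. If $h<0$, exchange $x$ and $y$. Replacing $b_z(y)$ by $b_z(x)$ changes the phase only by $O(\eps)$.

(2) Take $X_0=Y_0=x$ with $x\in[0,1]$. Lemma \ref{lem:control} with $U(s,\cdot)=P_{T+h-s}g$ gives $\E[g(Y_T)]=P_{T+h}g(x)+O(\eps^{1/16})$. By \eqref{class} and \eqref{gap} with $t=T$, we also have $\E[g(Y_T)]=P_TS_hg(x)+O(\eps^{1/8})$. Hence
\[
\|P_{T+h}g-P_TS_hg\|\le C\eps^{1/16}.
\]
Since $R_\omega$ commutes with $P_t$, \eqref{short} gives $\|R_\omega-e^{-\ii\omega t}R_\omega P_t\|\le2t$. We use this with $t=T+h$ and with $t=T$. Up to errors of order $\eps^{1/16}$, the functions $R_\omega g$, $e^{-\ii\omega(T+h)}R_\omega P_TS_hg$ and $e^{-\ii\omega h}R_\omega S_hg$ are then equal.
\end{proof}

\subsection{Two resolvents separated by a transversal jump}
Let $(x_0,e_0)$ be transversal. Put
\[
\kappa_0\coloneqq\frac{J_{e_0}'(x_0)b(x_0)}{b(x_1)}\ne1,\qquad\kappa_e(x)\coloneqq\frac{J_e'(x)b_z(x)}{b_z(J_e(x))}.
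\]
Fix a compact interval $I\subset\Oc$ with $x_1$ in its interior. By continuity, there are a relatively open interval $G\subset[0,1]$ containing $x_0$, and a neighbourhood $E$ of $e_0$ on which $|e|$ is bounded away from $0$, with the following property. For $x\in G$, $e\in E$ and $z$ small enough,
\[
J_e(x)\in I,\qquad p_e(x)\ge c,\qquad|\kappa_e(x)-\kappa_0|\le\tfrac12|\kappa_0-1|.
\]
For large $k$, the restriction of $n$ to $E$ is finite, non-zero and independent of $k$. Fix a smooth $\chi:[0,1]\to[0,1]$ with compact support in $G$ and $\chi(x_0)=1$. Define
\[
Kf(x)\coloneqq\vartheta\,\chi(x)\int_Ef(J_e(x))\,n(\dd e),
\]
where $\vartheta>0$ is so small that $\vartheta\le p_e(x)$ for $x\in G$, $e\in E$, and $\|K\|\le1$.

\begin{prop}\label{prop:decay}
For all large $k$ and all $\omega\in\mathbb R$, we have $\|R_\omega KR_\omega\|\le C(1+|\omega|)^{-1/16}$.
\end{prop}

\begin{proof}
We may assume that $\eps$ is small. By density, it suffices to bound $R_\omega g_e$, uniformly in $e\in E$, where $g_e\coloneqq\chi\cdot(u\circ J_e)$ and $u$ is an $\omega$-solution. If $\phi(\eps^{3/2})\ge\eps^{-1/8}$, then $\|g_e\|\le C\eps^{1/16}$ by Lemma \ref{lem:strong}.

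Otherwise, let $z=\eps^{3/2}$ and $h\coloneqq\pi\eps/|\kappa_0-1|$. On $G$ we have $|\omega h(\kappa_e-1)|\in[\frac\pi2,\frac{3\pi}2]$. So
\[
\tilde\chi\coloneqq\frac{\chi}{1-e^{\ii\omega h(\kappa_e-1)}}
\]
is a $\Cc^1$ function with the same support as $\chi$, and $\|\tilde\chi\|\le1$, $\|\tilde\chi'\|\le C$. By Lemma \ref{lem:holder}, $g\coloneqq\tilde\chi\cdot(u\circ J_e)$ satisfies \eqref{class} with a constant $H$. For $x$ in the support of $\chi$,
\[
J_e(x+hb_z(x))-J_e(x)=h\,\kappa_e(x)\,b_z(J_e(x))+O(\eps^2).
\]
Lemma \ref{lem:weak}(1) therefore gives $S_hg=e^{\ii\omega h\kappa_e}g+O(\eps^{1/16})$ on the support of $\chi$. Elsewhere $g=0$ and $S_hg=O(\eps)$. Hence
\[
\|g-e^{-\ii\omega h}S_hg-g_e\|\le C\eps^{1/16},
\]
and Lemma \ref{lem:weak}(2) completes the proof.
\end{proof}

\subsection{From the resolvent to a fixed time}

\begin{proof}[Proof of Theorem \ref{thm:doeblin}]
For the original process, $P_t\chi(x)\to\int\chi\,\dd\rho_\infty>0$ on $(0,1)$, so its resolvent applied to $\chi$ is positive on $I$. By Lemma \ref{lem:cont}, there is $c_1>0$ such that $R_0\chi\ge2c_1$ on $I$ for all large $k$. We decrease $\vartheta$ so that $\|K\|\le c_1$.

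Flag each jump from $x$ with mark $e\in E$ independently with probability $\vartheta\chi(x)/p_e(x)$. The process killed at its first flagged jump has generator $\Lc-K$. Its resolvent $R^\circ_\omega$ satisfies $\|R_\omega^\circ\|\le1$ and
\begin{equation}\label{resid}
R_\omega^\circ=R_\omega(1-KR_\omega^\circ)=(1-R_\omega^\circ K)R_\omega.
\end{equation}
Let $Q_t(x,\cdot)\le\rho_{x,t}$ be the law of $X_t$ on the event that exactly $96$ flagged jumps occur by time $t$. By the strong Markov property,
\[
\hat Q_\omega\coloneqq\int_0^\infty e^{-(q+\ii\omega)t}Q_t\,\dd t=R_\omega^\circ\big(KR_\omega^\circ KR_\omega^\circ\big)^{48}.
\]
By \eqref{resid} and Proposition \ref{prop:decay}, $\hat Q_\omega=R_\omega B_\omega$ with $\|B_\omega\|\le C(1+|\omega|)^{-3}$. Let $f$ be continuous with $\|f\|\le1$. Lemma \ref{lem:holder}, extended by density, gives
\[
|\hat Q_\omega f(x)-\hat Q_\omega f(y)|\le C(1+|\omega|)^{-2}|x-y|^{1/6},\qquad x,y\in I.
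\]
The function $t\mapsto e^{-qt}Q_tf(x)$, extended by $0$ to $t<0$, is continuous and integrable, and its Fourier transform is integrable. Fourier inversion yields
\begin{equation}\label{Qholder}
|Q_tf(x)-Q_tf(y)|\le Ce^{qt}|x-y|^{1/6},\qquad x,y\in I,\quad t\ge0.
\end{equation}

It remains to bound the mass of $Q_t$ from below. By \eqref{resid}, $R_0^\circ\chi\ge c_1$ on $I$. If $f\ge0$, then $Kf\ge\vartheta n(E)(\inf_If)\chi$, and therefore
\[
\inf_IR_0^\circ Kf\ge c_1\vartheta\,n(E)\inf_If.
\]
Since $R_0^\circ1\ge1/(q+1)$, it follows that $\hat Q_01(x_1)\ge c_2$, with $c_2\in(0,1)$ independent of $k$. Choose $t_*$ with $e^{-t_*}=c_2/2$. As $q\ge1$ and $Q_t1\le1$, there is $t\le t_*$, possibly depending on $k$, with $Q_t1(x_1)\ge c_2/2$.

By \eqref{Qholder}, there is a neighbourhood $B$ of $x_1$, independent of $k$, on which $Q_t(x,\cdot)-Q_t(x_1,\cdot)$ has variation norm at most $c_2/8$. For $x,y\in B$, the measures $Q_t(x,\cdot)$ and $Q_t(y,\cdot)$ then have a common part of mass at least $c_2/4$. Thus
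\[
\TV(\rho_{x,t_*},\rho_{y,t_*})\le\TV(\rho_{x,t},\rho_{y,t})\le1-c_2/4.
\]
Letting $k\to\infty$ completes the proof.
\end{proof}

\section{Proofs of results for processes with mutation}\label{sec:mut}

\subsection{Kolmogorov and Wasserstein distances}
By monotonicity and the Feller property, $\rho_{0,t}$ and $\rho_{1,t}$ converge monotonically to stationary distributions $\pi_-$ and $\pi_+$. We use the splitting argument of Dubins and Freedman \cite{DF}.

\begin{proof}[Proof of Theorem \ref{thm:kol}]
By the symmetry $x\mapsto1-x$, we may assume that $X$ has upward jumps, or that it has no jumps and $\Lambda(\{0\})>0$. We claim that $1$ lies in the support of $\pi_-$.

In the first case, take a point of this support in $(0,1)$ and apply an upward mark repeatedly. The iterates tend to $1$, so Lemma \ref{lem:supp} gives the claim. In the second case, $b(0)=\theta_a>0$. If the support were contained in $[0,x^*]$ with $x^*<1$, then for $f(x)=e^{sx}$ and large $s$,
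\[
\Lc f(x)=se^{sx}\big(b(x)+\tfrac s2\Lambda(\{0\})x(1-x)\big)>0\quad\text{on }[0,x^*].
\]
This contradicts stationarity.

By Lemma \ref{lem:supp}(2), there is $y<1$ with $\pi_+([0,y))>0$. By the claim, $\pi_-((y,1])>0$. Hence there are $t_0,p>0$ with $\P_0(X_{t_0}>y)\ge p$ and $\P_1(X_{t_0}<y)\ge p$. For nondecreasing $f$, the function $P_{t_0}f$ is nondecreasing, and
\[
P_{t_0}f(1)\le pf(y)+(1-p)f(1),\qquad P_{t_0}f(0)\ge pf(y)+(1-p)f(0).
\]
So $P_{t_0}$ multiplies the oscillation of $f$ by at most $1-p$. Iterating with indicators of half-lines gives $d_K(\rho_{x,t},\rho_{x',t})\le(1-p)^{\lfloor t/t_0\rfloor}$. It remains to integrate $x'$ against any stationary distribution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:w1}]
Set $m(t)\coloneqq\E_1[X_t]-\E_0[X_t]$. The generator maps the identity function to $\bar b$, and $\bar b(x)+\lambda x$ is nonincreasing. By monotonicity,
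\[
m'(t)=P_t\bar b(1)-P_t\bar b(0)\le-\lambda m(t),
\]
with equality if $\bar b$ is affine. The law $\rho_{x,t}$ and every stationary distribution lie stochastically between $\rho_{0,t}$ and $\rho_{1,t}$. Their $W_1$-distance is therefore at most $m(t)\le e^{-\lambda t}$. The lower bound follows from $W_1(\rho_{0,t},\rho_{1,t})=m(t)$.

Finally, a Bernstein polynomial of degree $l$ with coefficients in $[0,1]$ has derivative at most $l$. Thus the $l$-th summand in \eqref{poly} has derivative at most $\beta_l(l-1)$, which gives $\lambda\ge C_*$.
\end{proof}

\begin{remark}
The same sandwich sharpens the general bound $n^{-1/2}+\P_n(L_t\ne0)$ of \cite[Thm.~2.8]{CV} whenever the process there is stochastically monotone. Starting its Bernstein dual at the vector $(-\frac12,\frac12)$ gives $\sup_xW_1(\rho_{x,t},\rho_\infty)\le m(t)\le\P_1(L_t\ne0)$.
\end{remark}

\subsection{Total variation}
We first treat condition (iii), for which the monotone coupling suffices.

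\begin{lemme}\label{lem:grey}
Under condition \textup{(iii)} of Theorem \ref{thm:tv}, every point has a small neighbourhood.
\end{lemme}

\begin{proof}
Consider the monotone coupling of the $k$-th truncation. If $\Lambda(\{1\})>0$, the copies merge at the first event with $r=1$, with conditional probability $1-D$. Hence $\P(D_1=0)\ge(1-e^{-\Lambda(\{1\})})(1-e^qD_0)$, which proves the claim.

Under the integral condition, define, with the original $\phi$,
\[
g(s)\coloneqq\int_0^1\frac{s\wedge z}{z^2\phi(z)}\,\dd z.
\]
This function is continuous, increasing and concave, with $g(0)=0$ and $g''(s)=-1/(s^2\phi(s))$. Choose $D_*\in(0,\frac12)$ with $qg(D_*)\le1/128$, and let $\eta\in(0,D_*)$. For large $k$, the truncated $\phi$ is at least half the original one on $[\eta,1]$. By \eqref{gD}, \eqref{concave} and $Dg'(D)\le g(D)$, the infinitesimal mean of $g(D)$ is at most $-1/128$ while $D\in(\eta,D_*)$.

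The exit time $\tau$ from this interval thus satisfies $\E[\tau]+\E[g(D_\tau)]\le Cg(D_0)$. For $f\in\Cc^1$ with $\|f\|\le1$, \eqref{grad} gives
\begin{align*}
|P_1f(x)-P_1f(y)|&\le2\P(\tau>1)+2\P(D_\tau\ge D_*)+e^q\eta\|f'\|\\&\le Cg(|x-y|)+e^q\eta\|f'\|.
\end{align*}
Letting $k\to\infty$ and then $\eta\to0$, we obtain $\TV(\rho_{x,1},\rho_{y,1})\le Cg(|x-y|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
Let $\Sigma$ be the support of $\rho_\infty$. It suffices to find a small, relatively open set $B$ that meets $\Sigma$. Indeed, Theorem \ref{thm:kol} then gives $\inf_x\rho_{x,t}(B)>0$ for large $t$, and \eqref{main} follows from \eqref{dob} and submultiplicativity.

Lemma \ref{lem:grey} settles case (iii), so we may assume that $\Lambda(\{0,1\})=0$. By Theorem \ref{thm:doeblin} and Lemma \ref{lem:supp}(1), we only need a transversal pair with $x_0\in\Sigma$.

Assume (i). Up to symmetry, $\theta_a>0$ and $X$ has downward jumps. Indeed, if $\theta_a>0$ and there are none, then $X$ has upward jumps, and $\theta_A>0$ by \eqref{bimut}. Let $e$ be a downward mark in the support of $n$ with $|e|<1$. Then $J_e(0)=0$ and $J_e'(0)=1-|e|$. By Lemma \ref{lem:supp}, iterating $J_e$ produces points $x_0\in\Sigma\cap(0,1)$ arbitrarily close to $0$. As $x_0\to0$,
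\[
b(J_e(x_0))\to\theta_a,\qquad J_e'(x_0)b(x_0)\to(1-|e|)\theta_a.
\]
So $(x_0,e)$ is transversal for such $x_0$ close enough to $0$.

Assume (ii) and $\theta_a=\theta_A=0$. Then $\nu((-1,0))>0$, so $0\in\Sigma$ by Lemma \ref{lem:supp}(1). Hence the closed set $\mathcal Z\coloneqq\Sigma\cap\{b=0\}$ is not empty. Suppose that no admissible jump leads out of $\mathcal Z$. Then every truncation started in $\mathcal Z$ stays there. By Lemma \ref{lem:cont} and Theorem \ref{thm:kol}, $\rho_\infty(\mathcal Z)=1$, which contradicts (ii). So there are $x_0\in\mathcal Z$ and an admissible $e_0$ with $x_1=J_{e_0}(x_0)\in\Sigma\setminus\mathcal Z$. We have $b(x_1)\ne0=b(x_0)$, and $x_1\in(0,1)$ because $b(0)=b(1)=0$. This pair is transversal.

Finally, let $\sigma$ be a non-zero polynomial, and suppose that (i) fails. Iterating a mutation jump shows that $\Sigma$ is infinite, while $b$ has finitely many zeros. Thus (ii) holds.
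\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
One direction is Theorem \ref{thm:tv}(i). If $\Lambda=\mu=\nu=0$, the trajectory started at $0$ is deterministic and strictly increasing. The laws $\rho_{0,t}$ are then distinct Dirac masses, which do not converge in total variation.
\end{proof}

\subsection{Necessity of an additional condition}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Fix an irrational $y\in(0,1)$. We choose rational numbers $r_j\in(0,1)$ inductively and set $\Lambda\coloneqq\sum_{j\ge1}r_j\delta_{r_j}$, so that $\int r^{-1}\Lambda(\dd r)=\infty$.

Suppose that $r_1,\dots,r_j$ have been chosen. The process with neutral measure $\Lambda^{(j)}\coloneqq\sum_{i\le j}r_i\delta_{r_i}$ moves only by finitely many invertible affine maps with rational coefficients. It preserves both rationality and irrationality, so $\TV(\rho_{0,j},\rho_{y,j})=1$ for this process. By Lemma \ref{lem:cont} and lower semicontinuity, there is $\eta_j>0$ such that $\TV(\rho_{0,j},\rho_{y,j})>1-1/j$ for every neutral measure within variation norm $\eta_j$ of $\Lambda^{(j)}$. Choose $r_{j+1}\le2^{-j-1}\min_{i\le j}\eta_i$.

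The resulting $\Lambda$ satisfies all these inequalities. Since $\TV(\rho_{0,t},\rho_{y,t})$ is nonincreasing in $t$, it equals $1$ for all $t$.
\end{proof}

\section{Proofs of results for processes without mutation}\label{sec:nomut}

Assume \eqref{coex}. The points $0$ and $1$ are absorbing and $\rho_\infty(\{0,1\})=0$. Hence $X$ started in $(0,1)$ never reaches them. By quasi-left-continuity, its exit times from $(1/j,1-1/j)$ tend to infinity with $j$. It\^o's formula and Fatou's lemma therefore turn upper bounds on $\Lc V$, for nonnegative $V\in\Cc^2((0,1))$, into the corresponding supermartingale statements.

\subsection{Small sets}

\begin{lemme}\label{lem:coexsmall}
Every compact subset of $(0,1)$ is small.
\end{lemme}

\begin{proof}
The inequality $C_0+C_1>0$ forces $\sigma(0)>\sigma(1)$. By symmetry, we may assume that $\sigma(0)\ne0$. Let $\Sigma$ be the support of $\rho_\infty$, fix $r\in(0,1)$ in the support of $\Lambda$, and put $J(x)\coloneqq(1-r)x$. By Lemma \ref{lem:supp}(1), the set $\Sigma\cap(0,1)$ is stable under $J$ and accumulates at $1$. Choose $j$ such that $b$ has no zero in $(0,(1-r)^j]$.

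Suppose that this jump is not transversal at any $x\in\Sigma\cap(0,1)$. Then, for such $x$, the inequality $b(J(x))\ne0$ implies $b(J(x))=(1-r)b(x)$. Descending from $b(J^j(x))\ne0$, we get $b(J^j(x))=(1-r)^jb(x)$. Letting $x\to1$ in $\Sigma$ gives $b((1-r)^j)=0$, a contradiction.

Theorem \ref{thm:doeblin} thus provides a small open set $B$ with $\rho_\infty(B)>0$. By monotonicity, the weak convergence $\rho_{x,t}\to\rho_\infty$ is uniform for $x$ in a compact subset of $(0,1)$. We conclude with \eqref{dob}.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:coex}(1), (2) and (4)]
(1) Let $\Delta$ be the supremum of $\lim_t\TV(\alpha P_t,\beta P_t)$ over probability measures $\alpha,\beta$ on $(0,1)$. Take $B$ as in the previous proof. For large $t$, both $\alpha P_t$ and $\beta P_t$ give mass at least $\rho_\infty(B)/2$ to $B$. By \eqref{dob}, there is $c>0$, independent of $\alpha$ and $\beta$, such that for large $t$
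\[
\alpha P_t-\beta P_t=s(\alpha'-\beta'),\qquad0\le s\le1-c,
\]
with probability measures $\alpha',\beta'$ on $(0,1)$. Hence $\Delta\le(1-c)\Delta$, so $\Delta=0$.

(2) Put $\ell(x)\coloneqq1-\log x$ and $V_0\coloneqq\ell^{1+\gamma}$. Upward neutral jumps decrease $V_0$. A downward neutral jump raises $\ell$ by $w=|\log(1-r)|$, and so it raises $V_0$ by at most $C\ell^\gamma(w+w^{1+\gamma})$. A selection jump changes $\ell$ by $w=-\log(1+r(1-x))$. Here $|w|\le|\log(1+r)|$, and $w\le\ell(x)$ because $1+r(1-x)\ge x$. Such a jump therefore changes $V_0$ by at most $C\ell^\gamma|\log(1+r)|$.

These bounds are integrable against the jump intensities, by \eqref{coex} and $m_\gamma<\infty$. Thus $\Lc V_0\le C\ell^\gamma$ on $(0,1)$, and by dominated convergence,
\[
\limsup_{x\to0}\frac{\Lc V_0(x)}{(1+\gamma)\ell(x)^\gamma}\le-C_0<0.
\]
It follows that
\begin{equation}\label{lyap}
\Lc V_0\le C-c\,\ell^\gamma\quad\text{on }(0,1).
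\end{equation}
The same argument applies at $1$, with $C_1$ in place of $C_0$. So $V(x)\coloneqq V_0(x)+V_0(1-x)$ satisfies $\Lc V\le C-cV^{\gamma/(1+\gamma)}$. Lemma \ref{lem:coexsmall} and Theorem \ref{thm:harris} give (2).

(4) Take $V_0(x)\coloneqq x^{-\alpha}$ with $0<\alpha\le\gamma$. Discarding the upward neutral jumps again, we find that $\Lc V_0\le CV_0$ on $(0,1)$, and that $\limsup_{x\to0}\Lc V_0(x)/V_0(x)$ is at most
\[
\Psi(\alpha)\coloneqq-\alpha\sigma(0)+\int\big((1-r)^{-\alpha}-1\big)\frac{\Lambda(\dd r)}{r^2}+\int\big((1+r)^{-\alpha}-1\big)\frac{\mu(\dd r)}{|r|}.
\]
We have $\Psi(\alpha)/\alpha\to-C_0$ as $\alpha\to0$, and similarly at $1$. For small $\alpha$, the function $V(x)\coloneqq V_0(x)+V_0(1-x)$ therefore satisfies $\Lc V\le C-cV$, and Theorem \ref{thm:harris} applies.
\end{proof}

\subsection{Optimality of the polynomial exponent}

\begin{proof}[Proof of Theorem \ref{thm:coex}(3)]
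Let $\beta\in[0,\gamma)$ be such that $m_\beta<\infty$. The proof of \eqref{lyap}, which also works for the exponent $0$, gives $\E_x[\ell(X_t)^{1+\beta}]\le Ct$ for $t\ge1$. By the hypothesis and Markov's inequality,
\[
\rho_\infty(\ell\ge s)\le Ct^{-\gamma}+Cts^{-1-\beta},\qquad s,t\ge1.
\]
Taking $t=s^{(1+\beta)/(1+\gamma)}$, we get $\rho_\infty(\ell\ge s)\le Cs^{-\beta'}$ with $\beta'\coloneqq\gamma(1+\beta)/(1+\gamma)$.

Let $F$ be smooth and nondecreasing, with $F=0$ on $[0,1]$ and $F=1$ on $[2,\infty)$. Set $f_s\coloneqq F(\ell/s)\in\Cc^2([0,1])$. If $\ell(y)<s$, then
\[
\Lc f_s(y)\ge(1-y)\,\Lambda\big(\{r:|\log(1-r)|\ge2s\}\big).
\]
If $\ell(y)\ge s$, then $\Lc f_s(y)\ge-C/s$. Indeed, the drift and the upward jumps decrease $\ell$ at mean rate at most
\[
\|\sigma\|+y\int\log(1+r/y)\frac{\Lambda(\dd r)}{r^2}+\mu((0,1))\le C.
\]
Since $\int\Lc f_s\,\dd\rho_\infty=0$, we obtain for large $s$
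\[
\Lambda\big(\{r:|\log(1-r)|\ge2s\}\big)\le Cs^{-1}\rho_\infty(\ell\ge s)\le Cs^{-1-\beta'}.
\]
Thus $m_{\beta''}<\infty$ for all $\beta''\in[0,\beta')$.

Let $\beta_*\coloneqq\sup\{\beta\ge0:m_\beta<\infty\}$. If $\beta_*<\gamma$, we have just shown that $\beta_*\ge\gamma(1+\beta_*)/(1+\gamma)$. This inequality is equivalent to $\beta_*\ge\gamma$, a contradiction.
\end{proof}

\appendix

\section{Continuity in the parameters}\label{app:cont}

\begin{proof}[Proof of Lemma \ref{lem:cont}]
Let $f\in\Cc^2([0,1])$. The function
\[
(x,r)\mapsto r^{-2}\big[xf(x+r(1-x))+(1-x)f((1-r)x)-f(x)\big]
\]
extends continuously to $[0,1]^2$, with value $\frac12x(1-x)f''(x)$ at $r=0$. The integrands of $\mu$ and $\nu$ in $\Lc f$ are bounded by $\|f'\|$. Hence the generators applied to $f$ converge uniformly to $\Lc f$.

If $x_k\to x$, the processes started at $x_k$ are therefore tight, and every limit point solves the martingale problem for $\Lc$ started at $x$ \cite[Chs.~3 and~4]{EK}. Every solution of this problem is a weak solution of \eqref{sde} \cite{Kur}, so it is unique in law. It has no fixed jump times. Thus $P_t^kf(x_k)\to P_tf(x)$ for continuous $f$. Constant parameters give the Feller property, and compactness gives uniform convergence.
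\end{proof}

\section{Classical facts about small sets}\label{app:harris}

Let $B$ be small with constants $t_*,c$, and let $\alpha,\beta$ be probability measures with $\alpha(B),\beta(B)\ge p$. Splitting off a part of mass $p$ carried by $B$ from each of them gives
\begin{equation}\label{dob}
\TV(\alpha P_{t_*},\beta P_{t_*})\le1-pc.
\end{equation}
The function $t\mapsto\sup_{x,y}\TV(\rho_{x,t},\rho_{y,t})$ is submultiplicative. We also use the following forms of Harris' theorem; see \cite[Sec.~3 and Thm.~4.1]{Hai}, and \cite{DFG} for the subgeometric theory.

\begin{theo}\label{thm:harris}
Consider a c\`adl\`ag strong Markov process on $(0,1)$ with stationary distribution $\rho_\infty$. Let $V\ge1$ be continuous, with sublevel sets that are compact and small. The inequalities on $\Lc V$ below are understood in the supermartingale sense.
\begin{enumerate}
\item If $\Lc V\le C-cV^{\gamma/(1+\gamma)}$ with $c,\gamma>0$, then $\TV(\rho_{x,t},\rho_\infty)\le C'(V(x)t^{-1-\gamma}+t^{-\gamma})$ for some $C'>0$.
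\item If $\Lc V\le C-cV$ with $c>0$, then $\TV(\rho_{x,t},\rho_\infty)\le C'V(x)e^{-c't}$ for some $c',C'>0$.
\end{enumerate}
\end{theo}

\end{document}
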